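# Summing the clasp: an elementary proof of the volume conjecture for Whitehead satellites of the figure-eight knot

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wong proved the volume conjecture at $t=e^{2\pi i/(N+1/2)}$ for the figure-eight knot cabled by a Whitehead chain. We observe that at this root of unity the sum attached to a clasp collapses to a single product, by the $q$-binomial theorem. Wong's theorem then follows from dominated convergence and one-dimensional Gaussian integrals. The same generating function gives his results on iterated Whitehead doubles with deformed hyperbolic structures.

## 1. Results

Throughout,
$$r=2N+1\to\infty,\qquad h=2\pi/r,\qquad q=e^{ih},\qquad t=q^2,\qquad \langle u\rangle=2\sin uh .$$
Let $J_{\vec M}(L)$ be the colored Jones polynomial of the zero-framed link $L$ at $t^{1/2}=q$, with $J_M(\text{unknot})=\langle M\rangle/\langle 1\rangle$. A sequence $Z=Z_r$ has **rate** $v$ if
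$$\frac{2\pi}{N+\frac12}\log|Z|=2h\log |Z|\longrightarrow v .$$
Put $\Lambda(\theta)=-\int_0^\theta\log|2\sin u|\,du$. The regular ideal tetrahedron and octahedron have volumes $v_3=2\Lambda(\pi/6)$ and $v_8=4\int_0^{\pi/4}\log\cot u\,du$.

The Whitehead chain $W_{a,b,c,d}$ is the closure of $a$ full twists, $b$ belts, $c$ clasps and $d$ mirror clasps [V]. Tying the solid torus complementary to one belt into a figure-eight knot gives the link $W_{a,b,c,d}(4_1)$. Its complement has two hyperbolic pieces, of volumes $2v_3$ and $(c+d)v_8$. The main theorem is the following.

**Theorem A** ([W, Theorem 2]). *For all $a\in\mathbb Z$ and $c,d\ge0$ with $c+d\ge1$, the sequence $J_{\vec N}(W_{a,1,c,d}(4_1))$ has rate*
$$2v_3+(c+d)v_8=v_3\,\|S^3\setminus W_{a,1,c,d}(4_1)\| .$$

We also prove its companions. Let $D^p(4_1)$ be the $p$-fold iterated Whitehead double of $4_1$. Let $W^\alpha_\beta$ be the Hopf link with its components doubled $\alpha$ and $\beta$ times. Let $V(s)$ be the volume of the Whitehead link complement with one cusp complete and cone angle $2\pi(1-s)$ at the other.

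**Theorem B** ([W, Theorems 3–5]). *There is $\delta>0$ with the following property. Suppose that the ratios of $M,M_1,M_2$ to $N+\frac12$ tend to $s,s_1,s_2\in(1-\delta,1]$.*

1. *For $p\ge1$, $J_M(D^p(4_1))$ has rate $V(s)+(p-1)v_8+2v_3$.*
2. *For $\alpha+\beta\ge2$, $J_{M_1,M_2}(W^\alpha_\beta)$ has rate $V(s_1)+V(s_2)+(\alpha+\beta-2)v_8$. This also holds for $\alpha+\beta=1$ if one color is $N$.*

Wong states (2) for $\alpha+\beta=1$ without the restriction on the colors. That link is the Whitehead link itself, and the formula would count two deformed pieces and $-1$ complete ones. His proof uses two distinct outermost clasps and does not apply to it. I do not claim the unrestricted statement in that degenerate case.

**Corollary C** ([W, Corollaries 1–2]). *Let $L$ be $W_{a,b,c,d}(4_1)$ with $b,c+d\ge1$, or $D^p(4_1)$, or $W^\alpha_\beta$ with $\alpha+\beta\ge1$. Then $\frac{2\pi}r\log TV_r(S^3\setminus L,q)\to v_3\|S^3\setminus L\|$.*

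### Previous work

The only earlier proofs of these theorems that I know are Wong's. For Theorem A he rewrites a $(c+d+2)$-fold sum using Faddeev's quantum dilogarithm and locates a critical point of a potential in $c+d+2$ variables. He then computes its Hessian and applies Ohtsuki's Poisson summation and saddle point theorems [O]. The maximum estimates and critical values come from two further papers [WA, W2].

Real Gaussian approximation was used for clasps by Zheng [Z] and van der Veen [V] at the root $e^{2\pi i/N}$. There each clasp remains a sum. At our root, Kalfagianni, Marasinghe and Wong [KMW] use Gaussian approximation to study gluings of knot exteriors, including that of $4_1$. I claim no novelty for that method or for the statement of Lemma 3.

### What is new

The simplification comes from two observations.

* At color $N$ the clasp sum can be evaluated exactly. Its consecutive ratios are given by the one-line formula (8), which shows its positivity, its peak, its Gaussian shape and its rate.
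* At nearby colors, a three-term recurrence shows that the clasp polynomial has no zeros near the point of evaluation. This determines the consecutive ratios up to a small error and replaces Wong's complex saddle point.

No quantum dilogarithm, Poisson summation, contour deformation or Hessian is used, and no result of [W, W2, WA] is assumed. **Sections 2 and 3 are the entire proof of Theorem A.** In Theorem B our $\delta$ is independent of $p,\alpha,\beta$.

The clasp polynomials below are Rogers' $q$-ultraspherical polynomials, and the identities we prove for them are classical (see [GR]). Their connection with the $S$-matrix of a punctured torus is due to Kirillov [K].

## 2. Preliminaries

### Exact formulas

The formula of Habiro and Lê (see [M]) is
$$\langle1\rangle J_M(4_1)=\sum_{k=0}^{M-1}(-1)^k\prod_{j=-k}^k\langle M+j\rangle. \tag{1}$$

We also use Zheng's tangle calculus [Z, §2], [V, §2]. On the summand $V_{2n+1}$ of $V_M\otimes V_M=\bigoplus_{n<M}V_{2n+1}$, a full twist acts by $t^{n(n+1)}$ and a clasp acts by
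$$\xi_{M,n}=t^{\frac{M^2-1}2+\frac{M(M-1)}2}\sum_{l=0}^{M-1-n}t^{-M(l+n)}\prod_{j=1}^n\frac{(1-t^{M-l-j})(1-t^{l+j})}{1-t^j}.$$
A mirror clasp acts by $\overline{\xi_{M,n}}$. Consequently
$$|J_{\vec N}(W_{a,1,c,d}(4_1))|=\Big|\sum_{n=0}^{N-1}t^{an(n+1)}\,\xi_{N,n}^{\,c}\,\overline{\xi_{N,n}}^{\,d}\,J_{2n+1}(4_1)\Big|, \tag{2}$$
$$J_M(DK)=\sum_{n=0}^{M-1}\xi_{M,n}\,J_{2n+1}(K). \tag{3}$$
In (3), $K$ may be one component of a colored link.

### Gaussian sums

The letter $C$ denotes positive constants independent of $r$. For $0\le n<N$ put
$$x=x_n=\frac{n+\frac12-\frac r4}{\sqrt r},\qquad n_*=\lfloor r/4\rfloor .$$
We write $f(n)\to\Phi(x)$ if the difference tends to $0$ uniformly for bounded $x$.

Suppose that $f\to\Phi$, that $\Phi$ is continuous, and that $|f|\le Ce^{-x^2/C}$. Dominated convergence, applied to step functions, gives
$$r^{-1/2}\sum_n f(n)\longrightarrow\int_{\mathbb R}\Phi .$$
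The same holds on any grid of mesh $r^{-1/2}$, and in two variables.

Call $f$ a **peak** of height $Z=Z_r\ne0$ and exponent $\gamma$, where $\operatorname{Re}\gamma>0$, if
$$f/Z\to e^{-\gamma x^2}\qquad\text{and}\qquad |f|\le C|Z|e^{-x^2/C}.$$
The sum of a peak has the same rate as its height, because
$$\sum_nf(n)\sim Z\sqrt{\pi r/\gamma}. \tag{4}$$

**Lemma 1.** *Let $\gamma>0$. Suppose that for integers $u$ with $|u-u_0|\le\varepsilon r$, the function $f$ is positive and*
$$\log\frac{f(u)}{f(u-1)}=-2\gamma\,\frac{u-u_0}r+O\Big(\frac{(u-u_0)^2}{r^2}+\frac1r\Big).$$
*Put $y=(u-u_0)/\sqrt r$. Then $f(u)/f(\lfloor u_0\rfloor)\to e^{-\gamma y^2}$. After shrinking $\varepsilon$, this quotient is at most $Ce^{-\gamma y^2/2}$ on that range.*

*Proof.* By summation, the logarithm of the quotient is $-\gamma y^2+O((1+|y|^3)/\sqrt r)$. Moreover $|y|^3/\sqrt r\le\varepsilon y^2$. ∎

## 3. Proof of Theorem A

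### The clasp

Let $0\le n<M\le N$. Put $\sigma_l=\prod_{j=1}^n\langle l+j\rangle$ and $\phi_M=\pi-Mh$, and define the real numbers
$$P_{M,n}(\phi)=\frac1{\sigma_0}\sum_{\substack{l,l'\ge0\\ l+l'=M-1-n}}\sigma_l\sigma_{l'}\,e^{i(l-l')\phi},\qquad R_M(n)=P_{M,n}(\phi_M). \tag{5}$$
For $n\ge M$ put $R_M(n)=\xi_{M,n}=0$.

Since $1-t^k=-iq^k\langle k\rangle$, the product in $\xi_{M,n}$ equals $(-i)^nq^{Mn-n(n+1)/2}\sigma_l\sigma_{l'}/\sigma_0$. Also $q^M=-e^{-i\phi_M}$. Hence
$$\xi_{M,n}=\omega_M\,i^nq^{-n(n+1)/2}R_M(n),\qquad \omega_M=(-1)^{M-1}q^{M^2-1}.$$
Completing the square gives $i^nq^{-n(n+1)/2}=\kappa e^{-\pi ix^2}$, where $\kappa$ has modulus $1$ and depends only on $r$. Thus
$$\xi_{M,n}=\kappa\,\omega_M\,e^{-\pi ix^2}R_M(n),\qquad t^{n(n+1)}=\kappa^{-4}e^{4\pi ix^2}. \tag{6}$$

**Lemma 2.** *$R_N$ is a positive peak of exponent $\pi$. Its height $A=R_N(n_*)$ has rate $v_8$.*

*Proof.* The $q$-binomial theorem says
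$$g_n(u):=\prod_{j=0}^n\frac1{1-q^{n-2j}u}=\sum_{l\ge0}u^l\prod_{j=1}^n\frac{\sin(l+j)h}{\sin jh}. \tag{7}$$
So $P_{M,n}(\phi)/\sigma_0$ is the coefficient of $z^{M-1-n}$ in $g_n(ze^{i\phi})\,g_n(ze^{-i\phi})$.

For $M=N$ we have $\phi_N=h/2$, and the two geometric progressions interlace. Indeed, $g_n(zq^{1/2})g_n(zq^{-1/2})$ is the product in (7) with $(n,h)$ replaced by $(2n+1,h/2)$. Therefore
$$R_N(n)=\sigma_0\ \prod_{j=-n}^n\sin\frac{(N+j)\pi}r\Big/\prod_{j=1}^{2n+1}\sin\frac{j\pi}r .$$
Equivalently,
$$R_N(0)=\frac1{2\sin(\pi/2r)},\qquad \boxed{\ \frac{R_N(n)}{R_N(n-1)}=\frac{\cos\big((n-\frac12)\pi/r\big)}{\sin\big((n+\frac12)\pi/r\big)}\ } \tag{8}$$

Near $n=r/4$ the logarithm of this ratio is $\log\cot(n\pi/r)+O(1/r)$. So Lemma 1 applies with $u_0=r/4$ and $\gamma=\pi$.

The ratio exceeds $1$ exactly when $n<r/4$. Hence $R_N(n)\le CAe^{-r/C}$ outside the range of Lemma 1, which suffices because $x^2\le r$. Finally, (8) gives
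$$\log A=\frac r\pi\int_0^{\pi/4}\log\cot u\,du+O(\log r).\qquad∎$$

### The figure-eight knot

**Lemma 3.** *There is a sequence $H$ of rate $2v_3$ such that*
$$J_{2n+1}(4_1)/H\to e^{-8\sqrt3\pi x^2},\qquad |J_{2n+1}(4_1)|\le C|H|(1+|x|)^C .$$

*Proof.* For $0\le u\le N$ put $S(u)=\prod_{j=1}^u\langle j-\frac12\rangle>0$. Put $B=S(\lfloor5r/12\rfloor)$ and $y=(u-5r/12)/\sqrt r$. Comparison with an integral gives
$$\log S(u)=-\Lambda(uh)/h+O(\log r).$$
On $[0,\pi]$ the function $-\Lambda$ has minimum $-v_3/2$, and it attains its maximum $v_3/2$ only at $5\pi/6$. So $B$ has rate $v_3$. Using Lemma 1 near $u_0=5r/12$ and the last display elsewhere, we get
$$S(u)/B\to e^{-\sqrt3\pi y^2},\qquad S(u)\le CBe^{-y^2/C},\qquad 1/S(u)\le r^CB. \tag{9}$$

Write $2n+1=r/2+\Delta$, so that $\Delta=2x\sqrt r\in\mathbb Z+\frac12$. The $k$-th term of (1) is $(-1)^{k+1}\prod_{j=-k}^k\langle\Delta+j\rangle$. Put $u=k+\frac12-|\Delta|$. The nonzero terms are those with $k\ge0$ and $u+2|\Delta|\le N$.

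If $u\ge0$, the product has $k+\frac12-\Delta$ negative factors, and the term equals
$$(-1)^{N+1}S(u)\,S(u+2|\Delta|).$$
By (9) and dominated convergence, the sum of these terms, divided by $(-1)^{N+1}B^2\sqrt r$, is bounded uniformly in $n$ and tends to
$$\int_{\mathbb R} e^{-\sqrt3\pi(y^2+(y+4|x|)^2)}\,dy=12^{-1/4}e^{-8\sqrt3\pi x^2}.$$

If $u<0$, the term has modulus $S(u+2|\Delta|)/S(-u)$. When $|\Delta|\le r/24$, all its factors have modulus at most $1$, so these terms total at most $r$ and are negligible. Otherwise they total at most $r^CB^2$ by (9). This is within the required bound, because then $|x|>\sqrt r/48$.

So we may take $H=(-1)^{N+1}12^{-1/4}B^2\sqrt r/\langle1\rangle$. ∎

### Conclusion

By (6), the summand of (2) is a unit constant times
$$e^{\pi i(4a-c+d)x^2}\,R_N(n)^{c+d}\,J_{2n+1}(4_1).$$
Since $c+d\ge1$, Lemmas 2 and 3 show that this is a peak of height $A^{c+d}H$. By (4),
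$$|J_{\vec N}(W_{a,1,c,d}(4_1))|\sim\frac{\sqrt r\,A^{c+d}\,|H|}{\big|\,c+d+8\sqrt3-i(4a-c+d)\big|^{1/2}} .$$
The right side has rate $(c+d)v_8+2v_3$. This proves Theorem A. ∎

## 4. The clasp at other colors

We first record a crude bound:
$$|R_M(n)|\le r^2R_N(n)\qquad(1\le M\le N). \tag{10}$$
Since $\sigma_l/\sigma_{l-1}=\langle l+n\rangle/\langle l\rangle$, the largest of $\sigma_0,\dots,\sigma_{N-1-n}$, say $\sigma$, occurs at $l=\lceil(N-1-n)/2\rceil$. These ratios are at most $r/2$. For $M=N$, all terms of (5) have positive real part, and the middle one contributes at least $\sigma^2/(r\sigma_0)$. For every $M\le N$ we have $|R_M(n)|\le r\sigma^2/\sigma_0$. This proves (10).

**Proposition 4.** *There is $\delta>0$ such that the following hold for large $r$, uniformly for $M\le N$ with $\phi_M\le\pi\delta$. The number $A_M=R_M(n_*)$ is positive, and*
$$\log\frac{A_M}A=-\frac2h\int_0^{\phi_M}\operatorname{arsinh}(\sin\theta)\,d\theta+O(\phi_M). \tag{11}$$
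*With $\gamma(\phi)=\pi\sqrt{1+\sin^2\phi}\,/\cos\phi$,*
$$R_M(n)/A_M-e^{-\gamma(\phi_M)x^2}\to0,\qquad |R_M(n)|\le CA_Me^{-x^2/C}. \tag{12}$$

*Proof.* Until Step 5 assume $\phi_M\le\pi/4$ and $|n-r/4|\le r/16$. Put $m=M-1-n$, $\nu=(n+1)h$, $Q=e^{i\nu}$ and $P=P_{M,n}$.

*Step 1: three identities.* Write
$$G(z,X)=g_n(zX)g_n(z/X)=\sum_k G_k(X)z^k,$$
so that $P(\phi)=\sigma_0G_m(e^{i\phi})$. Let $G^+=g_{n+1}(zX)g_{n+1}(z/X)$. The product in (7) gives
$$\begin{aligned}
G(qz,X)&=(1-zX/Q)\,(1-z/(QX))\,G^+,\\
G(z/q,X)&=(1-QzX)\,(1-Qz/X)\,G^+,\\
G(z,qX)&=(1-zX/Q)\,(1-Qz/X)\,G^+.
\end{aligned}$$
Eliminate $G^+$ from the first two lines and compare coefficients. With $Y=X+X^{-1}$,
$$\langle k\rangle G_k=Y\langle k+n\rangle G_{k-1}-\langle k+2n\rangle G_{k-2}. \tag{13}$$

The three lines also give
$$(Q+Q^{-1})G(z,qX)=QG(qz,X)+Q^{-1}G(z/q,X)+(Q-Q^{-1})(X/Q-Q/X)\,zG^+ .$$
Take the coefficient of $z^m$. Since $P$ and $P_{M,n+1}$ are even, we get
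$$\cos\nu\;P(\phi\pm h)=\cos(Mh)\,P(\phi)+\sin(\nu\mp\phi)\,P_{M,n+1}(\phi). \tag{14}$$

Finally, $(1-Qz/X)\,G(qz,X)=(1-z/(QX))\,G(z,qX)$. At $X=e^{i\phi_M}=-q^{-M}$, the coefficient of $z^m$ reads
$$q^m\big(G_m(X)-G_{m-1}(qX)\big)+q^{2M-1}G_{m-1}(X)=G_m(qX).$$
The four values of $G$ here are real, and $qX=e^{i\phi_{M-1}}$. Divide by $q^{2M-1}$ and take imaginary parts:
$$\langle M+n\rangle\big(R_M(n)-R_{M-1}(n)\big)=\langle2M-1\rangle\,P(\phi_M+h). \tag{15}$$

*Step 2: no nearby zeros.* Regard $G_k$ as a polynomial in $Y$, and put $\rho_k=\langle k\rangle G_k/(\langle k+n\rangle G_{k-1})$ for $1\le k\le m$. By (13), $\rho_1=Y$ and $\rho_k=Y-w_k/\rho_{k-1}$, where
$$w_k=\frac{\langle k-1\rangle\langle k+2n\rangle}{\langle k+n-1\rangle\langle k+n\rangle}=1-\frac{\langle n\rangle\langle n+1\rangle}{\langle k+n-1\rangle\langle k+n\rangle}\le\frac14 .$$
The inequality holds because the last numerator is at least $3$ and the denominator lies in $(0,4]$.

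If $\operatorname{Re}Y\ge1$, induction gives $\operatorname{Re}\rho_k\ge\frac12$. Indeed, $\operatorname{Re}(w_k/\rho_{k-1})\le0$ when $w_k\le0$, and $|w_k/\rho_{k-1}|\le\frac12$ otherwise.

So $G_m$ is positive for $Y\ge1$, and its fewer than $r$ zeros all satisfy $\operatorname{Re}Y<1$. For $|\phi|\le\pi/4+h$ and large $r$, they are at distance at least $0.4$ from $2\cos\phi$. Factoring $G_m$ shows that $(\log P)'$ and $(\log P)''$ are $O(r)$ there.

From now on let $\phi=\phi_M$. It follows that the numbers $T_\pm=P(\phi\pm h)/P(\phi)$ are positive and bounded, and
$$T_+T_-=1+O(1/r). \tag{16}$$

*Step 3: the ratio in $n$.* Put $\lambda=R_M(n+1)/R_M(n)$ and $\eta=\cos\nu$. Note that $\eta\ne0$ because $r$ is odd. Subtract and add the two equations (14), using $\cos Mh=-\cos\phi$:
$$T_--T_+=2\lambda\sin\phi,\qquad \eta\,(T_++T_-)=2\cos\phi\,(\lambda\sin\nu-1).$$
The second equation gives $\lambda=1+O(|\eta|)$. The first, together with (16), then gives
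$$T_\pm=\sqrt{1+\sin^2\phi}\mp\sin\phi+O(|\eta|+1/r). \tag{17}$$
Substituting back into the second,
$$\lambda=1+\gamma(\phi)\,\eta/\pi+O(\eta^2+1/r).$$
Since $\eta=-2\pi(n+1-r/4)/r+O(\eta^2)$, Lemma 1 proves (12) for $|n-r/4|\le\varepsilon r$. The constants and $\varepsilon$ are independent of $M$.

*Step 4: the ratio in $M$.* At $n=n_*$ we have $\eta=O(1/r)$ and $\langle2M-1\rangle/\langle M+n\rangle=2\sin\phi+O(1/r)$. So (15) and (17) give
$$\frac{A_{M-1}}{A_M}=1-2T_+\sin\phi+O(1/r)=\big(\sqrt{1+\sin^2\phi}-\sin\phi\big)^2+O(1/r).$$
Its logarithm is $-2\operatorname{arsinh}(\sin\phi)+O(1/r)$. Summing over the fewer than $\phi_M/h$ steps from $N$ down to $M$ proves (11).

*Step 5: the tails.* By (10) and Lemma 2 there is $\varepsilon'>0$ such that $|R_M(n)|\le Ae^{-2\varepsilon'r}$ whenever $|n-r/4|>\varepsilon r$ and $r$ is large. By (11) we can choose $\delta\le\frac14$ so that $A_M\ge Ae^{-\varepsilon'r}$ for $\phi_M\le\pi\delta$. As $x^2\le r$, this completes (12). ∎

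The integral in (11) is the loss of volume.

**Lemma 5.** *For $s\le1$ near $1$, we have $V(s)=v_8-4\int_0^{\pi(1-s)}\operatorname{arsinh}(\sin\theta)\,d\theta$.*

*Proof.* The two-bridge presentation of the Whitehead link group has meridians $\mathsf a,\mathsf b$ and the relation $\mathsf{aw}=\mathsf{wa}$. Here $\mathsf w=\mathsf{bab}^{-1}\mathsf a^{-1}\mathsf b^{-1}\mathsf{ab}$ is a longitude for $\mathsf a$, up to a power of $\mathsf a$.

Let the cone angle at $\mathsf a$ be $2\phi>0$, and put $\mu=e^{i\phi}$. The holonomy is irreducible, so after conjugation
$$\mathsf a=\begin{pmatrix}\mu&1\\0&\mu^{-1}\end{pmatrix},\qquad \mathsf b=\begin{pmatrix}1&0\\\tau&1\end{pmatrix},\qquad\tau\ne0 .$$
The first column of $\mathsf w$ has entries $\mu-\tau^2(\tau+\mu)$ and $-\tau^2(\tau^2+2\tau\cos\phi+2)$. The second vanishes, since $\mathsf w$ commutes with $\mathsf a$. For $\zeta=\tau+\mu$ this says $\zeta+\zeta^{-1}=2i\sin\phi$, and the first entry then equals $\zeta^2/\mu$.

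The singular geodesic therefore has length $\ell=4\big|\log|\zeta|\big|=4\operatorname{arsinh}(\sin\phi)$. Now integrate Schläfli's formula $dV=-\frac12\ell\,d(2\phi)$ (see [NZ, CHK]), starting from $V(1)=v_8$. ∎

## 5. Proof of Theorem B

Take $\delta$ small enough for Proposition 4 and Lemma 5. We use one more standard fact: at our root, replacing one color $M\in[1,r-1]$ of a link by $r-M$ changes the sign of $J$. This is the relation $e_{N+i}=e_{N-1-i}$ of [BHMV], recalled in [DKY, §2.1], where color $M$ corresponds to $(-1)^{M-1}e_{M-1}$. In particular, we may assume $M,M_1,M_2\le N$.

**Inner clasps.** For $0\le n,n'<N$, put $x'=x_{n'}$ and $\hat n=\min(2n+1,\,r-2n-1)$. We have $\omega_{r-M}=-\omega_M$ and $\omega_{2n+1}=t^{2n(n+1)}$. So the symmetry, (3) and (6) give
$$J_{2n+1}(DK)=\sum_{n'}F(n,n')\,J_{2n'+1}(K),\qquad F(n,n')=\kappa^{-7}e^{8\pi ix^2-\pi ix'^2}R_{\hat n}(n').$$
Here $\phi_{\hat n}=4\pi|x|/\sqrt r$, so (11) gives $A_{\hat n}/A\to e^{-8\pi x^2}$. Hence, by (12),
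$$\kappa^7F/A\to e^{-8\pi(1-i)x^2}\,e^{-\pi(1+i)x'^2},\qquad |F|\le CA(1+|x|)^4e^{-x'^2/C}. \tag{18}$$
When $\phi_{\hat n}>\pi\delta$, the bound comes instead from (10), because then $r\le Cx^2$.

**Iteration.** Let $M/(N+\frac12)\to s$. Define
$$E_1(n)=\xi_{M,n},\qquad E_{p+1}(n')=\sum_nE_p(n)F(n,n').$$
Then $J_M(D^pK)=\sum_nE_p(n)J_{2n+1}(K)$.

We claim that *$E_p$ is a peak whose height has rate $V(s)+(p-1)v_8$.* For $p=1$ this follows from (6), Proposition 4 and Lemma 5. Suppose $E_p$ has height $Z$ and exponent $\gamma$. By (18) and dominated convergence, $E_{p+1}$ is a peak of exponent $\pi(1+i)$ and height
$$\kappa^{-7}AZ\sqrt{\pi r/(\gamma+8\pi(1-i))}.$$
This proves the claim.

**Part (1).** By Lemma 3, $E_p(n)J_{2n+1}(4_1)$ is a peak whose height has the stated rate. Apply (4).

**Part (2).** The Hopf link with colors $j,j'$ has invariant $\langle jj'\rangle/\langle1\rangle$, and
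$$\langle(2n+1)(2n'+1)\rangle=2(-1)^{N+1}\cos(8\pi xx').$$
Let $\alpha,\beta\ge1$. Let $E_\alpha,E'_\beta$ be the peaks for the colors $M_1,M_2$, with heights $Z,Z'$ and exponents $\gamma,\gamma'$. Then
$$\frac{(-1)^{N+1}\langle1\rangle}{2rZZ'}\,J_{M_1,M_2}(W^\alpha_\beta)=\frac1r\sum_{n,n'}\frac{E_\alpha(n)E'_\beta(n')}{ZZ'}\cos(8\pi xx').$$
By dominated convergence this tends to
$$\iint e^{-\gamma x^2-\gamma'x'^2}\cos(8\pi xx')\,dx\,dx'=\sqrt{\frac\pi\gamma}\,\sqrt{\frac\pi{\gamma'+16\pi^2/\gamma}}\ne0,$$
which gives the stated rate.

The Whitehead link is symmetric, that is, $W^1_0=W^0_1$. Hence $W^\alpha_0=W^{\alpha-1}_1$ and $W^0_\beta=W^1_{\beta-1}$, and all cases with $\alpha+\beta\ge2$ are covered.

For the Whitehead link with one color $N$, take that component to be the belt. Then $\langle1\rangle J=\sum_nE_1(n)\langle N(2n+1)\rangle$. The factor $\langle N(2n+1)\rangle=2\sin((2n+1)\pi/r)$ is bounded, and it tends to $2$ for bounded $x$. So (4) applies again. ∎

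## 6. Proof of Corollary C

We use two results of [DKY]. First, for a link $L$ with $k$ components,
$$TV_r(S^3\setminus L,q)=2^{k-1}\frac{\langle1\rangle^2}r\sum_{1\le\vec M\le N}|J_{\vec M}(L)|^2. \tag{19}$$
Second, the invariant $\mathcal B_r$ of the Borromean rings complement satisfies $h\log\mathcal B_r\to2v_8$.

By (19) it suffices to show that $\max_{\vec M}|J_{\vec M}(L)|$ has rate $v_3\|S^3\setminus L\|$. Theorems A and B give the lower bound, with any extra belts colored $1$. For the iterated doubles, the upper bound follows from the sums in §5, the bound (10) and Lemma 3.

For the chains we must allow different colors $M_1,\dots,M_{c+d}\le N$, indexed cyclically. A clasp between colors $M,M'$ sends the trivalent vertex $(2n+1,M,M)$ to a multiple $\xi_n(M,M')$ of the vertex $(2n+1,M',M')$. A mirror clasp gives the conjugate multiple.

Let $\theta_n(M)$ be the value of the corresponding theta graph, which is nonzero for $n<M\le N$. Capping off the clasp and rotating the diagram by $\pi$ shows that $\xi_n(M,M')\theta_n(M')$ is symmetric in $M,M'$. The theta factors cancel around the cycle, so
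$$\prod_i|\xi_n(M_i,M_{i+1})|^2=\prod_i|\chi_n(M_i,M_{i+1})|,\qquad \chi_n(M,M')=\xi_n(M,M')\,\overline{\xi_n(M',M)}.$$

The Borromean rings are $W_{0,1,1,1}$ [V], so their invariant has modulus $|\sum_n\chi_n(M,M')\langle M''(2n+1)\rangle|/\langle1\rangle$. The orthogonality relation
$$\sum_{M''=1}^N\langle M''(2n+1)\rangle\langle M''(2n'+1)\rangle=r\,\delta_{nn'}$$
and (19) give $|\chi_n|^2\le\mathcal B_r$.

Thus, in each term of the analogue of (2), the clasps contribute at most $\mathcal B_r^{(c+d)/4}$, which has rate $(c+d)v_8$. Twists contribute units, each extra belt contributes at most $N$, and $|J_{2n+1}(4_1)|\le r^C|H|$. This gives the upper bound $(c+d)v_8+2v_3$. ∎

## References

* [BHMV] C. Blanchet, N. Habegger, G. Masbaum, P. Vogel, *Topological quantum field theories derived from the Kauffman bracket*, Topology 34 (1995).
* [CHK] D. Cooper, C. Hodgson, S. Kerckhoff, *Three-dimensional orbifolds and cone-manifolds*, MSJ Memoirs 5 (2000).
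* [DKY] R. Detcherry, E. Kalfagianni, T. Yang, *Turaev–Viro invariants, colored Jones polynomials and volume*, Quantum Topol. 9 (2018).
* [GR] G. Gasper, M. Rahman, *Basic hypergeometric series*, 2nd ed., Cambridge University Press (2004).
* [K] A. Kirillov Jr., *On inner product in modular tensor categories I*, arXiv:q-alg/9508017.
* [KMW] E. Kalfagianni, S. Marasinghe, K. H. Wong, *Asymptotics of Turaev–Viro invariants and $\mathrm{PSL}_2(\mathbb C)$-representation volumes*, arXiv:2612.03121.
* [M] G. Masbaum, *Skein-theoretical derivation of some formulas of Habiro*, Algebr. Geom. Topol. 3 (2003).
* [NZ] W. Neumann, D. Zagier, *Volumes of hyperbolic three-manifolds*, Topology 24 (1985).
* [O] T. Ohtsuki, *On the asymptotic expansion of the Kashaev invariant of the $5_2$ knot*, Quantum Topol. 7 (2016).
* [V] R. van der Veen, *Proof of the volume conjecture for Whitehead chains*, Acta Math. Vietnam. 33 (2008).
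* [W] K. H. Wong, *Volume conjecture, geometric decomposition and deformation of hyperbolic structures*, arXiv:1912.11779.
* [W2] K. H. Wong, *Asymptotics of some quantum invariants of the Whitehead chains*, arXiv:1912.10638.
* [WA] K. H. Wong, T. K.-K. Au, *Asymptotic behavior of the colored Jones polynomials and Turaev–Viro invariants of the figure eight knot*, Algebr. Geom. Topol.
* [Z] H. Zheng, *Proof of the volume conjecture for Whitehead doubles of a family of torus knots*, Chin. Ann. Math. Ser. B 28 (2007).
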